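\documentclass[10pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,bbm,times,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Metastability at negative temperature for the discrete nonlinear Schr\"odinger equation in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

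\begin{document}
\sloppy
\maketitle

\begin{abstract}
\noindent
Above a critical energy density the discrete nonlinear Schr\"odinger equation has no Gibbs measure, and in equilibrium the excess energy condenses on a background of infinite temperature. Simulations and heuristic arguments suggest that this region also supports long-lived homogeneous states of negative temperature. We prove that such states exist for the Hamiltonian dynamics of the isolated lattice, in every dimension and in the thermodynamic limit. Suppose that the energy density exceeds the critical value by a small $\delta>0$, and that the initial condition is uniform on the part of the energy shell without tall breathers. Then the local statistics are those of a truncated Gibbs measure at negative temperature, and they remain so up to time $e^{c/\delta}$ with an explicit constant $c$. The same holds for truncated Gibbs measures at low density, where the exponent is given by the action of the lattice soliton. For systems of subexponential size coupled to a heat bath at one site we obtain matching bounds, which give the law $\exp(\alpha^2|T|/4)$ for the lifetime at temperature $T<0$, where $\alpha$ is the multiplier conjugate to the mass. The proof uses a bound on the probability of a critical breather that is uniform in the volume, and a confined Hamiltonian flow which differs from the original one only in the rotation of phases at rare sites.\\
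\\
{\em AMS 2020 Mathematics Subject Classification}: 82C05, 37K60; 82C26, 82B20, 35Q55\\
\\
{\em Keywords}: Metastability, Discrete Nonlinear Schr\"odinger Equation, Negative Temperature, Condensation.
\end{abstract}

\tableofcontents

\section{Introduction}

A metastable state looks like an equilibrium phase for a very long time, although it is not one. It is separated from equilibrium by a free energy barrier, and it can decay only after a rare fluctuation has produced a critical nucleus. For stochastic dynamics this picture has been developed into a detailed mathematical theory, presented in the monographs \cite{OV,BdH}. Much less is known for Hamiltonian dynamics, where the initial condition is the only source of randomness.

A definition that applies to both settings was proposed by Penrose and Lebowitz \cite{PL}, and implemented for the Ising model in \cite{CCO}. One restricts the Gibbs weight to a set of configurations without critical nuclei, which we call the well, and shows that the probability flux out of the well is small. This flux is proportional to the volume, so by itself it gives no information in the thermodynamic limit. In a large system nuclei do appear, and one has to show that a typical site is not affected by them for a long time. For the stochastic Ising model this was done in \cite{Sch,SS}.

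The discrete nonlinear Schr\"odinger (DNLS) equation is a standard model for arrays of optical waveguides and for Bose gases in optical lattices. It conserves mass and energy, with densities $a$ and $h$. It was observed in \cite{RCKG} that the Gibbs measures cover only the region $h\leq 2a^2$, whose boundary corresponds to infinite temperature. Larger energies formally require a negative temperature, for which the Gibbs weight is not integrable. Entropy is then maximized by storing the excess energy in a single tall peak, called a breather \cite{Rumpf1}. In the absence of the hopping term this condensation was proved in \cite{Chat} and analysed in detail in \cite{GILM}.

The status of negative temperatures in this region has been debated since \cite{RCKG}, see \cite{BILV} for a review. Simulations of the isolated chain show an apparently stationary negative temperature \cite{IFLOP}, whereas thermodynamic arguments allow such states to be at most metastable \cite{Rumpf2}. According to \cite{GILM}, homogeneous states of negative temperature are equilibrium states of a chain of $N$ sites when $h-2a^2$ is of order $N^{-1/3}$, a window that closes as $N\to\infty$. Iubini and Politi \cite{IP} proposed to describe them by a Gibbs weight with a cut-off on the amplitudes. From an effective Langevin equation and simulations of short thermostatted chains they predicted a lifetime exponential in $|T|$. The only rigorous time scale for equilibration in this phase that we know of in the literature is due to Arezzo and Scardicchio \cite{AS}. They replace the flow by Brownian motion on the microcanonical surface and show that its relaxation time is $e^{\Theta(\sqrt N)}$. These works leave open whether negative temperature states persist under the DNLS flow itself when $N\to\infty$ at fixed $h>2a^2$.

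We show that they do. For $h=2a^2+\delta$ with $\delta$ small, we condition the microcanonical measure on the absence of sites with mass above a level of order $1/\delta$. The result converges as $N\to\infty$ to a truncated Gibbs measure at negative temperature. Under the flow this measure is stationary, up to exponentially small errors, until time
\[
\exp\Big(\frac{a^2+d/2-\eps}{(d+1)\,\delta}\Big)\ ,
\]
where $d$ is the dimension and $\eps>0$ can be made arbitrarily small by the choice of the level. This follows from a more general estimate, which also covers states of low density with a Rayleigh--Jeans spectrum at negative temperature. Spectra of this type have been observed in optical experiments \cite{Baudin,Marques}. For the isolated lattice our results are lower bounds on the lifetime, and we do not prove that the states eventually decay. When one site is coupled to a heat bath and the volume is subexponential, we also prove a matching upper bound.

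Section \ref{sec:not} contains the definitions and results. In Section \ref{sec:proof} we reduce the results for the Hamiltonian flow to four auxiliary statements and discuss the method. The bound on critical nuclei is proved in Section \ref{sec:static}, the confined flow is constructed in Section \ref{sec:conf}, and it is compared with the DNLS flow in Section \ref{sec:coup}. Section \ref{sec:open} treats the heat bath, and Section \ref{sec:inv} contains the equation of state and the equivalence of ensembles.

\section{Notation and main results\label{sec:not}}

\subsection{Notation}

Let $\Lambda=(\Z/L\Z)^d$ with $d\geq1$, $L\geq3$ and $N=L^d$. We write $y\sim x$ for nearest neighbours and $|x|$ for the graph distance to the origin. The DNLS equation for $z\in\CC^\Lambda$ is
\be\label{dnls}
i\dot z_x=-2|z_x|^2z_x-\sum_{y\sim x}z_y\ .
\ee
Its flow preserves Lebesgue measure, as well as the mass and the energy
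\be
A(z)=\sum_x|z_x|^2\ ,\qquad H(z)=\sum_x\Big(|z_x|^4+\sum_{y\sim x}\bar z_xz_y\Big)\ .
\ee
The nonlinearity only rotates phases. Hence $\frac{d}{dt}|z_x|\leq\sum_{y\sim x}|z_y|$ for almost every $t$, and
\be\label{crude}
\|z(t)\|_\infty\leq e^{2dt}\|z(0)\|_\infty\quad\mbox{for all }t\geq0\ .
\ee
In particular \eqref{dnls} is globally well posed in $\ell^\infty(\Z^d)$. We identify configurations on $\Lambda$ with periodic configurations on $\Z^d$, and local convergence of measures means weak convergence in the product topology. We write $\mu(f)$ for the expectation of $f$ under $\mu$, and $\|f\|=\sup|f|+\mathrm{Lip}(f)$, where the Lipschitz constant refers to the supremum norm on configurations.

Given $a>0$ and $h>2a^2$, the microcanonical measure $m_L$ is the normalized Lebesgue measure on the shell
\be
X_L=\big\{z\in\CC^\Lambda:\ |A(z)-aN|\leq N^{2/3},\ |H(z)-hN|\leq N^{2/3}\big\}\ .
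\ee
It is invariant under the flow. As an order parameter we use the density of energy stored above a level $K$,
\be
\Ccal_K(z)=\frac1N\sum_{x\in\Lambda}\big(|z_x|^4-K^2\big)_+\ .
\ee
Let $\pi_a$ be the state of infinite temperature, under which the $z_x$ are independent with density $(\pi a)^{-1}e^{-|z_x|^2/a}$. The following form of the equilibrium picture of \cite{Rumpf1} is proved in Section \ref{sec:inv}.

\begin{proposition}\label{equil}\textbf{Equilibrium}\\
Let $h=2a^2+\delta$ with $\delta>0$. As $L\to\infty$, $m_L$ converges locally to $\pi_a$, and $\lim_{L\to\infty}m_L(\Ccal_K)\geq\delta$ for every $K>0$.
\end{proposition}

So in equilibrium neighbouring sites are uncorrelated, and all the excess energy is carried by sites of diverging amplitude.

\subsection{The restricted ensemble and main result}

For $\alpha,b,K>0$ define the truncated Gibbs measure at inverse temperature $\beta=-b<0$ by
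\be\label{nuL}
\nu_L^{\alpha,b,K}(dz)=\frac1Z\,e^{-\alpha A(z)+bH(z)}\,\1\Big\{\max_x|z_x|^2\leq K\Big\}\,dz\ .
\ee
If hopping is ignored, a site of mass $k$ has the potential $\alpha k-bk^2$. This has a maximum of height $\alpha^2/(4b)$ at the critical mass
\be\label{kstar}
K_*=\frac{\alpha}{2b}\ ,
\ee
which is the cut-off proposed in \cite{IP}. We will choose $K$ as a fraction $\vartheta<1$ of this value. Our main result concerns the initial distribution
\be
m_L^K=m_L\Big[\ \cdot\ \Big|\ \max_x|z_x|^2\leq K\Big]\ ,
\ee
whose definition involves no temperature.

\begin{theorem}\label{main}
Fix $d\geq1$, $a>0$, $\vartheta\in(0,1)$ and
\be\label{cdef}
0<c<\frac{\Gamma}{d+1}\ ,\quad\mbox{where}\quad\Gamma=\vartheta(2-\vartheta)\Big(a^2+\frac d2\Big)\ .
\ee
There exist $\delta_0,c'>0$ such that the following holds for $0<\delta<\delta_0$, $h=2a^2+\delta$ and $K=\vartheta a(2a^2+d)/\delta$.
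\begin{itemize}
\item[(i)] As $L\to\infty$, $m_L^K$ converges locally to the measure $\nu=\lim_L\nu_L^{\alpha,b,K}$, for parameters satisfying
\be\label{param}
\alpha=\frac1a+O(\delta)\ ,\qquad \beta=-b=-\frac{\delta}{4a^4+2da^2}+O(\delta^2)\ .
\ee
This measure has mass density $a$ and energy density $h$, and $\nu(\bar z_xz_y)=\delta/(4a^2+2d)+O(\delta^2)$ for $x\sim y$.
\item[(ii)] Let $z(t)$ solve \eqref{dnls}. For all $0\leq t\leq e^{c/\delta}$, and all functions $f$ depending only on the sites $|y|\leq e^{c/\delta}$,
\be\label{main1}
\lim_{L\to\infty}\big|m_L^K\big(f(z(t))\big)-\nu(f)\big|\leq e^{-c'/\delta}\,\|f\|\ ,
\ee
\be\label{main2}
\lim_{L\to\infty}m_L^K\big(\Ccal_K(z(t))\big)\leq e^{-c'/\delta}\ .
\ee
\end{itemize}
\end{theorem}

The limit $L\to\infty$ is taken at fixed $\delta$. By Proposition \ref{equil}, both the order parameter and the nearest neighbour correlation of $\nu$ differ from their equilibrium values by an amount of order $\delta$, which is much larger than the errors in (ii).

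\subsection{General wells and open systems}

Theorem \ref{main} is derived from an estimate which does not require the hopping to be small compared to the other terms of the Gibbs weight. Set
\be\label{scal}
\kappa=\frac b\alpha\ ,\qquad\lambda=\frac b{\alpha^2}\ ,\qquad u=\sqrt\kappa\,z\ ,\qquad (Qu)_x=u_x-\kappa\sum_{y\sim x}u_y\ .
\ee
Then $\alpha A-bH=\Scal(u)/\lambda$ with $\Scal(u)=\langle u,Qu\rangle-\|u\|_4^4$, and \eqref{dnls} becomes
\be\label{dnlsu}
i\dot u_x=-\frac2\kappa|u_x|^2u_x-\sum_{y\sim x}u_y=\frac1\kappa\Big(\frac{\partial\Scal}{\partial\bar u_x}-u_x\Big)\ .
\ee
For $2d\kappa<1$ the origin is a local minimum of $\Scal$. Let
\be\label{sob}
s=s(\kappa)=\inf\frac{\langle u,Qu\rangle}{\|u\|_4^2}\ \in[1-2d\kappa,1]\ ,
\ee
where the infimum is over finitely supported $u\neq0$ on $\Z^d$. The barrier around the origin is $\inf_u\max_{r>0}\Scal(ru)=s^2/4$, the action of the lattice soliton.

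A critical nucleus may now extend over several sites, so we define the well in terms of cubes. For an integer $R\geq1$ let $B_x=x+\{0,\dots,R-1\}^d$, and set
\be\label{well}
\rho_x(u)=\Big(\sum_{y\in B_x}|u_y|^4\Big)^{1/2},\qquad
\Ecal=\big\{u\in\CC^\Lambda:\ \rho_x(u)<\theta\mbox{ for all }x\big\}\ .
\ee
The restricted ensemble is $\mu(du)=Z^{-1}e^{-\Scal(u)/\lambda}\1_\Ecal(u)\,du$. For $R=1$ and $\theta=\kappa K$ this is the measure \eqref{nuL} in the new variables.

We fix $\kappa_0\in(0,\frac1{2d})$ and $\eps\in(0,1)$, put $\eta=\eps(1-2d\kappa_0)/40$, and assume that
\be\label{ass}
0<\kappa\leq\kappa_0\ ,\qquad R=\Big\lceil\frac{2d\kappa}\eta\Big\rceil\ ,\qquad 0<\theta\leq(1-\eps)\frac s2\ ,\qquad L\geq R+2\ .
\ee
Note that $R=1$ when $\kappa$ is small. The small parameter in our estimates is
\be\label{pdef}
p=\exp\Big(-(1-\eps)\frac{\theta(s-\theta)}\lambda\Big)\ .
\ee

\begin{theorem}\label{general}
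There exists $C=C(d,\kappa_0,\eps)$ such that under \eqref{ass}, for all $\lambda>0$ and $T\geq1$, the solution of \eqref{dnlsu} satisfies
\be\label{gen1}
\mu\big[u(t)\notin\Ecal\mbox{ for some }t\in[0,T]\big]\leq C\,N\,T\,p\ .
\ee
Moreover, for all functions $f$ depending only on the sites $|y|\leq T/\kappa$,
\be\label{gen2}
\sup_{0\leq t\leq T}\big|\mu\big(f(u(t))\big)-\mu(f)\big|\leq C\|f\|\big(\kappa^{-d}\,T^{d+1}p+e^{-T/\kappa}\big)\ .
\ee
\end{theorem}

The bound \eqref{gen2} does not depend on $L$. For the largest admissible $\theta$ we have $\theta(s-\theta)=(1-\eps^2)s^2/4$, so the exponent in \eqref{pdef} approaches the full barrier as $\eps\to0$. The limit $\lambda\to0$ at fixed $\kappa$ is the regime of low density. By Lemma \ref{rj} the covariance of $\mu$ is then $\lambda Q^{-1}+O(\lambda^2)$. This is a Rayleigh--Jeans spectrum in which the linear modes of highest energy are the most occupied. Taking $\theta$ maximal and $\eps$ small, \eqref{gen2} shows that this state persists up to time $e^{c/\lambda}$ for any given $c<s^2/(4d+4)$.

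Our last result shows that the barrier is attained when a single site is coupled to a heat bath. Following \cite{IP}, for $\gamma\geq0$ we add a Langevin term at the origin,
\be\label{bath}
du_x=-\frac i\kappa\Big(\frac{\partial\Scal}{\partial\bar u_x}-u_x\Big)dt+\delta_{x,0}\Big(-\frac\gamma\kappa\frac{\partial\Scal}{\partial\bar u_0}\,dt+\sqrt{\frac{\gamma\lambda}\kappa}\,d\mathsf B\Big)\ .
\ee
The real and imaginary parts of $\mathsf B$ are independent standard Brownian motions, so the bath has temperature $-1/b$.

\begin{theorem}\label{open}
Fix $\alpha>0$, $\gamma\geq0$, $\vartheta\in(0,1)$ and $M\geq1$. Let $b\to0$, and let $L=L(b)\geq3$ satisfy $b\log L\to0$. Start $z=u/\sqrt\kappa$ from $\nu_L^{\alpha,b,\vartheta K_*}$, let it evolve by \eqref{bath}, and set $\tau=\inf\{t:\max_x|z_x(t)|^2\geq MK_*\}$. Then
\be
\P\big[b\log\tau\geq r\big]\to1\quad\mbox{for every }r<\alpha^2/4\ .
\ee
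If $\gamma>0$, then $b\log\tau\to\alpha^2/4$ in probability.
\end{theorem}

\section{Proof of the main results\label{sec:proof}}

In the proof of Theorem \ref{general}, including Sections \ref{sec:static} to \ref{sec:coup}, we assume \eqref{ass}, and constants $C$ depend only on $d$, $\kappa_0$ and $\eps$. We use the two levels
\be
\theta_1=(1-\eps/2)\,\theta\ ,\qquad\theta_2=(1-\eps/4)\,\theta\ .
\ee
Every $u\in\Ecal$ satisfies $|u_y|^2<\theta<1$ for all $y$.

\subsection{Proof of Theorem \ref{general}}

The first step is to show that a given cube is unlikely to be close to the boundary of the well. We need this for a class of perturbations of $\mu$. Call a continuous function $W:\Ecal\to[0,\infty)$ a wall if it depends only on the moduli $|u_y|$ and is non-decreasing in each of them. Let $\mu^W$ be the probability measure on $\Ecal$ with density proportional to $e^{-(\Scal+W)/\lambda}$.

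\begin{proposition}\label{static}\textbf{Uniform bound on critical nuclei}\\
For every wall $W$, including $W=0$, and every $x\in\Lambda$,
\be\label{expmom}
\mu^W\Big(\exp\Big\{\Big(1-\frac\eps2\Big)\frac{(s-\theta)\,\rho_x}\lambda\Big\}\Big)\leq C\ .
\ee
In particular, $\mu^W[\rho_x\geq\theta_1]\leq Cp$.
\end{proposition}

The proof is given in Section \ref{sec:static}. We use it in Section \ref{sec:conf} to construct stationary flows in the well which obey \eqref{dnlsu} except at rare points of space-time.

\begin{proposition}\label{conf}\textbf{Confined dynamics}\\
There are probability measures $\mu_n$ on $\Ecal$, converging to $\mu$ in total variation, and for each $n$ a smooth flow $v(t)$ on $\Ecal$ which preserves $\mu_n$ and has the following properties.
\begin{itemize}
\item[(a)] Equation \eqref{dnlsu} holds for $v$ at site $y$ and time $t$ whenever $\rho_x(v(t))<\theta_2$ for all $x$ with $y\in B_x$.
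\item[(b)] For all $x\in\Lambda$ and $T\geq1$ we have $\mu_n\big[\sup_{0\leq t\leq T}\rho_x(v(t))\geq\theta_2\big]\leq CTp$.
\end{itemize}
\end{proposition}

In a large system the two flows separate almost at once, somewhere on the lattice. After that we have no control of the true solution except \eqref{crude}. The next lemma, proved in Section \ref{sec:coup}, shows that the discrepancy still spreads with bounded speed.

\begin{lemma}\label{prop}\textbf{Propagation of discrepancies}\\
Let $u$ solve \eqref{dnlsu} on $\Lambda$, and let $r\geq0$ be an integer. Let $v:[0,T]\to\CC^\Lambda$ be a $C^1$ path with $v(0)=u(0)$ and $\|v(t)\|_\infty\leq1$, which satisfies \eqref{dnlsu} at all sites $|y|\leq r$. Then
\be
|u_y(t)-v_y(t)|\leq9\exp\big(16T/\kappa-r+|y|\big)\quad\mbox{for all }|y|\leq r\mbox{ and }0\leq t\leq T\ .
\ee
\end{lemma}

Start $u$ and the $n$-th confined flow $v$ from the same point, distributed as $\mu_n$. If $\rho_x(v(t))<\theta_2$ for all $x\in\Lambda$ and $t\leq T$, then $u=v$ on $[0,T]$ by uniqueness of solutions. A union bound in Proposition \ref{conf}(b) gives \eqref{gen1} with $\mu_n$ in place of $\mu$.

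For the second statement let $r=\lceil18T/\kappa\rceil$, and consider the event
\[
G=\big\{\rho_x(v(t))<\theta_2\mbox{ for all }|x|\leq r+dR\mbox{ and }0\leq t\leq T\big\}\ .
\]
Since $R\leq\lceil1/\eta\rceil$, Proposition \ref{conf}(b) gives $\mu_n[G^c]\leq C\kappa^{-d}T^{d+1}p$. On $G$, Lemma \ref{prop} applies and gives $|u_y(t)-v_y(t)|\leq9e^{-T/\kappa}$ for $|y|\leq T/\kappa$. The law of $v(t)$ is $\mu_n$, and therefore
\[
\big|\mu_n\big(f(u(t))\big)-\mu_n(f)\big|\leq\mu_n\big(|f(u(t))-f(v(t))|\big)\leq2\sup|f|\,\mu_n[G^c]+9\,\mathrm{Lip}(f)\,e^{-T/\kappa}\ .
\]
This is \eqref{gen2} for $\mu_n$. Both estimates concern only the true flow, and their constants do not depend on $n$. Letting $n\to\infty$ at fixed $L$ proves the theorem.\QED

\subsection{Proof of Theorem \ref{main}}

The static part of the theorem is proved in Section \ref{sec:inv}.

\begin{proposition}\label{ens}\textbf{Equivalence of restricted ensembles}\\
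For small $\delta$ there are $\alpha$ and $b$ for which all statements of Theorem \ref{main}(i) hold.
\end{proposition}

We first pass to infinite volume at a fixed time $t$. Let $\Omega=\{z\in\CC^{\Z^d}:|z_x|^2\leq K\mbox{ for all }x\}$, which is compact in the product topology. By \eqref{crude}, all solutions started in $\Omega$ are uniformly bounded on $[0,t]$. By Gronwall's inequality the distance $\sup_ye^{-|y|}|z_y-z'_y|$ between two of them grows by at most a constant factor on this interval. So $z(0)\mapsto F(z(t))$ is continuous on $\Omega$ for every continuous local function $F$. Writing $\nu_t$ for the law of $z(t)$ under $\nu$, Proposition \ref{ens} gives
\be\label{limit}
\lim_{L\to\infty}m_L^K\big(F(z(t))\big)=\lim_{L\to\infty}\nu_L^{\alpha,b,K}\big(F(z(t))\big)=\nu_t(F)\ .
\ee

Take $\kappa_0=1/(4d)$, and choose $\eps$ so small that $\vartheta<1-\eps$ and $(1-\eps)\Gamma>(d+1)c$. By \eqref{param} and \eqref{sob}, $\kappa$ is of order $\delta$, and
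\[
\theta:=\kappa K=\frac\vartheta2+O(\delta)\ ,\qquad s=1+O(\delta)\ ,\qquad\frac1\lambda=\frac{4a^2+2d}\delta+O(1)\ .
\]
For small $\delta$ the assumptions \eqref{ass} therefore hold with $R=1$, and $\theta(s-\theta)/\lambda=\Gamma/\delta+O(1)$. We apply \eqref{gen2} with $T=e^{c/\delta}$. The change of variables from $z$ to $u$ multiplies Lipschitz constants by $\kappa^{-1/2}$, and powers of $\delta$ are absorbed in the exponential. Together with \eqref{limit} we obtain $c_1>0$ such that, for small $\delta$,
\be\label{c1}
|\nu_t(f)-\nu(f)|\leq e^{-c_1/\delta}\|f\|\quad\mbox{for }0\leq t\leq e^{c/\delta}
\ee
and all $f$ as in the theorem. This proves \eqref{main1}.

The order parameter is unbounded, and to estimate it we use the conservation laws. Let $\mathsf e(z)=|z_0|^4+\Re\sum_{y\sim0}\bar z_0z_y$. By translation invariance, conservation of $A$ and $H$ on the torus, and \eqref{limit},
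\be\label{cons}
\nu_t(|z_0|^2)=a\ ,\qquad\nu_t(\mathsf e)=h\ ,\qquad\mbox{and so}\quad\nu_t(|z_0|^4)\leq h+2da\ .
\ee
Let $\hat z_x$ be the projection of $z_x$ onto the disc of radius $\sqrt K$, and let $Y_x=|z_x-\hat z_x|$. Then $(|z_0|^4-K^2)_+=|z_0|^4-|\hat z_0|^4$, and $|\bar z_0z_y-\bar{\hat z}_0\hat z_y|\leq Y_0|z_y|+|z_0|Y_y$. Hence
\be\label{ord}
\nu_t\big((|z_0|^4-K^2)_+\big)\leq\big|h-\nu_t(\mathsf e(\hat z))\big|+4d\sqrt a\ \nu_t(Y_0^2)^{1/2}\ .
\ee
The function $\mathsf e(\hat z)$ has norm $O(K^2)$ and has mean $h$ under $\nu$. So by \eqref{c1} the first term is $O(K^2e^{-c_1/\delta})$. For the second term we use $Y_0^2\leq(Y_0\wedge1)^{1/2}(1+|z_0|^2)$. By the Cauchy--Schwarz inequality and \eqref{cons}, $\nu_t(Y_0^2)=O\big(\nu_t(Y_0\wedge1)^{1/2}\big)$. Since $Y_0=0$ under $\nu$, \eqref{c1} gives $\nu_t(Y_0\wedge1)\leq2e^{-c_1/\delta}$. The left-hand side of \eqref{ord} is the limit in \eqref{main2}, by translation invariance and \eqref{limit}. The theorem follows with $c'=c_1/5$.\QED

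\subsection{Discussion}

\paragraph{Main new ideas.}
The overall scheme is the one used for the stochastic Ising model in \cite{Sch,SS}. One compares the dynamics with a restricted dynamics that is stationary for the restricted ensemble, and excludes nucleation in a space-time cone. The volume $T^{d+1}$ of this cone explains the factor $1/(d+1)$. Three steps have to be done differently for the DNLS flow.
\begin{itemize}
\item The restricted ensemble is not log-concave when the well reaches close to the barrier, and the hopping need not be small. Local probability bounds for unbounded spins go back to Ruelle \cite{Ruelle}, but we need the correct constant in the exponent. We obtain it from one change of variables, which damps the field by a slowly varying factor. The function $\Scal$ increases along rays up to the barrier, so after averaging over cubes no part of the lattice contributes with the wrong sign.
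\item A Markov process is confined to a well by suppressing the jumps that leave it. For a flow we add instead a potential which diverges at the boundary. Since it depends only on the moduli, it acts only on the phases. The speed at which a cube approaches the boundary is then bounded independently of the potential, and the potential can be removed at the end.
\item Usual propagation bounds for anharmonic lattices, such as \cite{MPPT}, rely on an invariant Gibbs measure to control the amplitudes. There is no such measure here. Lemma \ref{prop} needs a uniform bound on only one of the two solutions.
\end{itemize}

\paragraph{Possible extensions.}
An upper bound on the lifetime of the isolated lattice would require information on the ergodic properties of the flow, which we do not have. We also do not claim that the factor $1/(d+1)$ is optimal. It allows each nucleus to destroy the metastable state in its entire cone of influence, whereas tall breathers are observed to evolve very slowly. For the same reason, \cite{IP} predicts an exponent larger than $\alpha^2/4$ when nucleation at the thermostatted site is artificially suppressed. Theorem \ref{open} concerns the equation without this suppression and does not decide that prediction. States with a positive density of supercritical breathers, as seen in \cite{IFLOP}, are not covered by our results.

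\paragraph{Related work.}
Long stability times for Hamiltonian lattices in the thermodynamic limit have been obtained from adiabatic invariants, see e.g.\ \cite{CM,DRH}. Those results describe slow variables in a true Gibbs state. Our states are out of equilibrium and are protected by a free energy barrier, so no non-resonance condition is needed. Transition state theory was applied to the breakdown of the cubic Fermi--Pasta--Ulam chain in \cite{CP}, and lower bounds on the lifetime of metastable states of quantum lattice systems were obtained in \cite{YSL}. The time scale of \cite{AS} concerns global relaxation and diverges with $N$, while ours concerns local observables and is uniform in $N$.

\section{Uniform bounds on critical nuclei\label{sec:static}}

It suffices to prove Proposition \ref{static} for $x=0$, since a translate of a wall is a wall. Define
\be
\zeta=\frac{\log(1+\eta)}{1+d\lceil1/\eta\rceil}\ ,\qquad\phi_y=1-e^{-\zeta(1+|y|)}\in(0,1)\ ,
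\ee
and write $\phi u$ for the pointwise product. Multiplication by $\phi$ almost removes the field near the origin, and it changes the field less and less at large distances.

\begin{lemma}\label{damp}
For all $u\in\Ecal$ we have $\Scal(u)-\Scal(\phi u)\geq(1-\eps/2)(s-\theta)\,\rho_0(u)$.
\end{lemma}

\noindent\textbf{Proof.}
With $w_y=1-\phi_y^2$, $w_{yy'}=1-\phi_y\phi_{y'}$ and $\tilde w_y=1-\phi_y^4$ we have
\be\label{diff}
\Scal(u)-\Scal(\phi u)=\sum_yw_y|u_y|^2-\kappa\sum_y\sum_{y'\sim y}w_{yy'}\Re(\bar u_yu_{y'})-\sum_y\tilde w_y|u_y|^4\ .
\ee
These weights vary slowly. Indeed, $F(t)=1-(1-t)^k$ is increasing and concave on $[0,1]$ with $F(0)=0$, so $1\leq F(t')/F(t)\leq t'/t$ for $0<t\leq t'\leq1$. We apply this with $k=2,4$, and use $e^{\zeta dR}\leq1+\eta$ and the fact that $w_{yy'}$ lies between $w_y$ and $w_{y'}$. This gives
\be\label{slow}
\frac{w_y}{w_x}\ ,\ \frac{w_{yy'}}{w_x}\ ,\ \frac{\tilde w_y}{\tilde w_x}\ \in\Big[\frac1{1+\eta},1+\eta\Big]\quad\mbox{for }y\in B_x\mbox{ and }y'\sim y\ .
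\ee

We now distribute the terms of \eqref{diff} over the cubes. Write $u^x=u\1_{B_x}$. Each site lies in $R^d$ cubes, and each pair of neighbours lies in $R^d(1-1/R)$ cubes. So the right-hand side of \eqref{diff} is $R^{-d}$ times the sum over $x$ of the same expression with $u^x$ in place of $u$, plus a fraction $1/R$ of the hopping term. By \eqref{slow} and the choice of $R$, this remainder is bounded in absolute value by
\[
\frac\kappa R\sum_y\sum_{y'\sim y}w_{yy'}|u_y|^2\leq\frac{2d\kappa}R\,\frac{1+\eta}{R^d}\sum_xw_x\|u^x\|_2^2\leq\frac{2\eta}{R^d}\sum_xw_x\|u^x\|_2^2\ .
\]
In the quadratic terms for $u^x$ we replace all weights by $w_x$. By \eqref{slow} the error is at most $\eta(1+2d\kappa)w_x\|u^x\|_2^2\leq2\eta w_x\|u^x\|_2^2$. Altogether,
\be\label{cubes}
\Scal(u)-\Scal(\phi u)\geq\frac1{R^d}\sum_x\Big[w_x\big(\langle u^x,Qu^x\rangle-4\eta\|u^x\|_2^2\big)-(1+\eta)\,\tilde w_x\,\rho_x^2\Big]\ .
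\ee
Since $Q\geq1-2d\kappa_0$, the choice of $\eta$ gives $4\eta\|u^x\|_2^2\leq\frac\eps{10}\langle u^x,Qu^x\rangle$. Since $L\geq R+2$, the cube $B_x$ has the same edges in $\Lambda$ as in $\Z^d$, and \eqref{sob} gives $\langle u^x,Qu^x\rangle\geq s\rho_x$. Using also $\tilde w_x=w_x(1+\phi_x^2)$ and $\rho_x<\theta$, we obtain
\be\label{cubes2}
\Scal(u)-\Scal(\phi u)\geq\frac1{R^d}\sum_xq_x\,\rho_x\ ,\qquad
q_x=w_x\Big[\Big(1-\frac\eps{10}\Big)s-(1+\eta)(1+\phi_x^2)\,\theta\Big]\ .
\ee

All $q_x$ are non-negative, because $(1+\phi_x^2)\theta\leq2\theta\leq(1-\eps)s$ and $\eta\leq\eps/40$. We may therefore keep only the set $J$ of those $x$ for which $B_x$ meets $B_0$. For $x\in J$ we have $|x|\leq dR$, and hence $\phi_x\leq\eta$. Using $s\leq2(s-\theta)$ and $\theta\leq s-\theta$, we get
\[
q_x\geq(1-\eta)\Big[s-\theta-\frac\eps{10}s-3\eta\theta\Big]\geq\Big(1-\frac\eps5-4\eta\Big)(s-\theta)\geq\Big(1-\frac\eps2\Big)(s-\theta)\ .
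\]
Finally, $\rho_x$ is the $\ell^2$ norm of $|u|^2\1_{B_x}$, and $\sum_{x\in J}|u|^2\1_{B_x}\geq R^d|u|^2\1_{B_0}$ pointwise. The triangle inequality gives $\sum_{x\in J}\rho_x\geq R^d\rho_0$, and the lemma follows from \eqref{cubes2}.\QED

\noindent\textbf{Proof of Proposition \ref{static}.}
The map $u\mapsto\phi u$ sends $\Ecal$ into itself, does not increase $W$, and has Jacobian $\prod_y\phi_y^2$. If $Z$ is the normalization of $\mu^W$, then
\[
\mu^W\big(e^{(\Scal(u)-\Scal(\phi u))/\lambda}\big)
=\frac1Z\int_\Ecal e^{-(\Scal(\phi u)+W(u))/\lambda}\,du
\leq\frac1Z\int_\Ecal e^{-(\Scal+W)(\phi u)/\lambda}\,du\leq\prod_y\phi_y^{-2}\ .
\]
At most $(2k+1)^d$ sites are at distance $k$ from the origin, so the product is bounded by a constant depending only on $d$ and $\zeta$. Lemma \ref{damp} now gives \eqref{expmom}. The last statement follows from Markov's inequality and $(1-\eps/2)^2\geq1-\eps$.\QED

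\section{Confined dynamics in the well\label{sec:conf}}

\noindent\textbf{Proof of Proposition \ref{conf}.}
Choose a smooth non-decreasing function $V:[0,\theta^2)\to[0,\infty)$ which vanishes on $[0,\theta_2^2]$ and tends to infinity at $\theta^2$. Define
\be
W_n(v)=\frac1n\sum_{x\in\Lambda}V\big(\rho_x(v)^2\big)\ ,\qquad\mu_n=\mu^{W_n}\ .
\ee
Each $W_n$ is a smooth wall, and $W_n\to0$ pointwise on $\Ecal$. By dominated convergence, $\mu_n\to\mu$ in total variation. On the open set $\Ecal$ we consider the equation
\be\label{confeq}
i\dot v_y=\frac1\kappa\Big(\frac{\partial(\Scal+W_n)}{\partial\bar v_y}-v_y\Big)\ .
\ee
It is Hamiltonian, with Hamiltonian $\kappa^{-1}(\Scal+W_n-\|v\|_2^2)$. This function is invariant under a global change of phase, so $\|v\|_2^2$ and $\Scal+W_n$ are both conserved. Since $\Scal$ is bounded on $\Ecal$, the wall $W_n$ stays bounded along each trajectory. Each trajectory therefore remains in a compact subset of $\Ecal$ and exists for all times. By Liouville's theorem the flow preserves $\mu_n$.

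Equation \eqref{confeq} differs from \eqref{dnlsu} by the term
\be\label{force}
\frac1\kappa\frac{\partial W_n}{\partial\bar v_y}=\frac2{n\kappa}\Big(\sum_{x:\,y\in B_x}V'(\rho_x^2)\Big)|v_y|^2\,v_y\ .
\ee
It vanishes under the condition in (a), which proves that statement. In general it is a real multiple of $v_y$, so it does not contribute to the derivative of $|v_y|^2$. As $|v_y|^2<\theta$ for all $y$, we get, for every $n$,
\[
\Big|\frac d{dt}|v_y|^2\Big|\leq2|v_y|\sum_{y'\sim y}|v_{y'}|\leq4d\theta\qquad\mbox{and}\qquad\Big|\frac d{dt}\rho_x^2\Big|\leq8dR^d\theta^2\ .
\]
Let $t_0=\eps/(32dR^d)$. During a time $t_0$, the quantity $\rho_x^2$ changes by at most $\eps\theta^2/4\leq\theta_2^2-\theta_1^2$. So if $\rho_x(v(t))\geq\theta_2$ for some $t\in[0,T]$, then $\rho_x(v(kt_0))\geq\theta_1$ for some integer $0\leq k\leq T/t_0$. By stationarity and Proposition \ref{static}, this has probability at most $(1+T/t_0)\,Cp$, which proves (b).\QED

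\section{Comparison with the Hamiltonian flow\label{sec:coup}}

\noindent\textbf{Proof of Lemma \ref{prop}.}
A site of large amplitude rotates quickly, and then $D_y=|u_y-v_y|$ has a large derivative. We therefore use the modified distance
\be
\Dcal_y=\min\{D_y,1\}+\big(|u_y|-2\big)_+\ ,
\ee
which ignores the phase of $u_y$ once $D_y\geq1$. Since $|v_y|\leq1$, and by \eqref{crude}, we have at all sites
\be\label{dd}
D_y\leq3\Dcal_y\qquad\mbox{and}\qquad\Dcal_y(t)\leq e^{2dt}\ .
\ee
These functions are Lipschitz in time, and the following differential inequalities hold almost everywhere. Let $|y|\leq r$.

Suppose first that $D_y<1$. Then $|u_y|<2$ and $\Dcal_y=D_y$. We write
\[
|u_y|^2u_y-|v_y|^2v_y=|u_y|^2(u_y-v_y)+\big(|u_y|^2-|v_y|^2\big)v_y\ .
\]
In the equation for $u_y-v_y$ the first term only rotates the phase. The second has modulus at most $3D_y$. Hence $\dot\Dcal_y\leq\sum_{y'\sim y}D_{y'}+6\Dcal_y/\kappa$.

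On the set of times where $D_y\geq1$, the derivative of $\min\{D_y,1\}$ vanishes almost everywhere, and $\Dcal_y\geq1$. There
\[
\dot\Dcal_y\leq\sum_{y'\sim y}|u_{y'}|\leq\sum_{y'\sim y}D_{y'}+2d\,\Dcal_y\ .
\]
Since $2d<1/\kappa$, in both cases
\be\label{lin}
\dot\Dcal_y\leq3\sum_{y'\sim y}\Dcal_{y'}+\frac6\kappa\,\Dcal_y\ .
\ee

Let $\Phi(t)=\max_{|y|\leq r}e^{-|y|}\Dcal_y(t)$, so that $\Phi(0)=0$. For $y'\sim y$ and $|y|\leq r$, the quantity $e^{-|y|}\Dcal_{y'}$ is at most $e\,\Phi$ if $|y'|\leq r$. Otherwise $|y|=r$, and it is at most $e^{2dt-r}$ by \eqref{dd}. Integrating \eqref{lin} and using $6de+6/\kappa\leq15/\kappa$, we get
\[
\Phi(t)\leq3e^{2dT-r}+\frac{15}\kappa\int_0^t\Phi(t')\,dt'\quad\mbox{for }0\leq t\leq T\ .
\]
Gronwall's inequality gives $\Phi(t)\leq3e^{16T/\kappa-r}$, and the lemma follows from \eqref{dd}.\QED

\section{Lifetime in contact with a heat bath\label{sec:open}}

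In this section we prove Theorem \ref{open}. Both $\kappa=b/\alpha$ and $\lambda=b/\alpha^2$ tend to zero, and $\tau$ is the first time at which $|u_x|^2\geq M/2$ for some $x$. The coefficients of \eqref{bath} are smooth, so the solution is well defined up to $\tau$. We denote its generator by $\Lcal$. Constants may depend on all the fixed parameters.

\subsection{Lower bound}

Take $\kappa_0=1/(4d)$, $0<\eps<1-\vartheta$ and $\theta=(1-\eps)s/2$. For small $b$ we have $R=1$ and $\vartheta/2<\theta<M/2$. The initial law is then $\mu$ conditioned on $\max_x|u_x|^2\leq\vartheta/2$. By \eqref{expmom} and $b\log L\to0$, this event has $\mu$-probability tending to one. So it suffices to start from $\mu$ and to bound the exit time $\sigma\leq\tau$ from $\Ecal$.

Modify $\Scal$ outside a ball containing the closure of $\Ecal$, to a smooth function $\tilde\Scal$ which is invariant under a global change of phase and equals $\|u\|_2^2$ outside a larger ball. Equation \eqref{bath} for $\tilde\Scal$ has globally Lipschitz coefficients. It preserves the probability measure $\tilde\mu\propto e^{-\tilde\Scal/\lambda}du$, because its Hamiltonian part and its Langevin part both do. Since $\mu=\tilde\mu[\,\cdot\,|\Ecal]$ and the two equations agree up to time $\sigma$, we have for measurable $E\subset\Ecal$
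\be\label{sub}
\P_\mu\big[u(t)\in E,\ \sigma>t\big]\leq\tilde\mu[E]\big/\tilde\mu[\Ecal]=\mu[E]\ .
\ee

Let $g$ be a fixed smooth function with values in $[0,1]$, which vanishes on $[0,1-\eps/2]$ and equals one on $[1-\eps/4,\infty)$. Set $F(u)=\sum_xg(|u_x|^2/\theta)$. Then $F\geq1$ on the boundary of $\Ecal$. On $\Ecal$, both $F$ and $\kappa|\Lcal F|$ are at most $C\sum_x\1\{\rho_x\geq\theta_1\}$. By Dynkin's formula, \eqref{sub} and Proposition \ref{static},
\[
\P_\mu[\sigma\leq T]\leq\E_\mu\big[F(u(\sigma\wedge T))\big]\leq\mu(F)+T\mu\big(|\Lcal F|\big)\leq CN\big(1+T/\kappa\big)\,p\ .
\]
Here $b\log(N/\kappa)\to0$ and $b\log p\to-(1-\eps)(1-\eps^2)\alpha^2/4$. Given $r<\alpha^2/4$, we take $T=e^{r/b}$ and $\eps$ small. The right-hand side then tends to zero.\QED

\subsection{Upper bound}

Let $\gamma>0$ and $Y=|u_0|^2$. For a smooth function $f$, It\^o's formula gives
\[
\Lcal f(Y)=\frac{2\gamma}\kappa\Big[\lambda Yf''(Y)+\big(\lambda-Y+2Y^2+\varrho\big)f'(Y)\Big]\ ,
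\]
where $\varrho$ collects the hopping terms. Before time $\tau$ all amplitudes are bounded, so $|\varrho|\leq C\kappa\sqrt Y$. Fix $\eps>0$. Since $\kappa^2=b\lambda$, we have $|\varrho|\leq\eps Y+\lambda/2$ for small $b$. With $U(y)=(1+\eps)y-y^2$, it follows that for non-decreasing $f$
\be\label{lyap}
\Lcal f(Y)\geq\frac{2\gamma}\kappa\Big[\lambda Yf''(Y)+\Big(\frac\lambda2-YU'(Y)\Big)f'(Y)\Big]\quad\mbox{before time }\tau\ .
\ee
We define $f$ by $f(0)=0$ and
\[
f'(y)=\frac1\lambda\int_0^1e^{(U(y)-U(qy))/\lambda}\,\frac{dq}{\sqrt q}\ .
\]
This function is smooth and increasing. It satisfies $\big(\sqrt y\,f'e^{-U/\lambda}\big)'=e^{-U/\lambda}/(\lambda\sqrt y)$, which says that the bracket in \eqref{lyap} equals one. For $0\leq y'\leq y$ we have $U(y)-U(y')\leq\max U=(1+\eps)^2/4$. Dynkin's formula now gives
\[
\E[\tau]\leq\frac\kappa{2\gamma}\,f(M/2)\leq\frac{\kappa M}{2\gamma\lambda}\exp\Big(\frac{(1+\eps)^2\alpha^2}{4b}\Big)\ .
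\]
Since $\kappa/\lambda=\alpha$ and $\eps$ is arbitrary, Markov's inequality completes the proof of Theorem \ref{open}.\QED

\section{Estimates on the ensembles\label{sec:inv}}

We begin with a standard entropy argument for the equivalence of ensembles, cf.\ \cite{Georgii}, Chapter 15. Let $P_L$ be either the product measure $\pi_a$ on $\Lambda$, or $\nu_L^{\alpha,b,K}$ with fixed parameters. In both cases the conditional law of one site given all others is a kernel $\mathsf q$, which depends continuously on the neighbouring sites and does not depend on $L$.

\begin{lemma}\label{entropy}
Suppose that $P_L[X_L]\geq e^{-o(N)}$. Let $\bar m_L$ be the uniform measure on the intersection of $X_L$ with the support of $P_L$. Then $(\bar m_L)$ is tight, and every local limit point has single-site conditional distributions $\mathsf q$.
\end{lemma}

\noindent\textbf{Proof.}
Tightness follows from translation invariance and the bound on the mass. On the support of $\bar m_L$ the logarithm of the density of $P_L$ varies by $O(N^{2/3})$. So $d\bar m_L/dP_L\leq e^{o(N)}$, and the relative entropy of $\bar m_L$ with respect to $P_L$ is $o(N)$.

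Fix $k\geq1$, and choose a set $I$ of at least $c_kN$ sites at mutual distances larger than $k$. Given the sites outside $I$, those in $I$ are independent under $P_L$. We use the chain rule for relative entropy, and its superadditivity with respect to a product measure. They show that for some $x\in I$ the conditional law of $z_x$ under $\bar m_L$, given the sites outside $I$, has mean relative entropy $o(1)$ with respect to $\mathsf q$.

Let $f$ be a bounded continuous function of the sites $|y|\leq k$, and let $\mathsf qf$ be obtained by integrating $z_0$ against $\mathsf q$. Pinsker's inequality and translation invariance give $\bar m_L(f-\mathsf qf)\to0$. Since $\mathsf qf$ is continuous and $k$ is arbitrary, the lemma follows.\QED

\noindent\textbf{Proof of Proposition \ref{equil}.}
Under $\pi_a$ the event $|z_0|^2\in[\sqrt{\delta N},\sqrt{\delta N}+1]$ has probability at least $e^{-C\sqrt N}$. Given this event, the terms involving $z_0$ contribute $O(\sqrt N)$ to $A$ and $\delta N+O(\sqrt N)$ to $H$, in probability. The sums of the other terms have means $aN+O(1)$ and $2a^2N+O(1)$, and variances $O(N)$. So $\pi_a[X_L]\geq\frac12e^{-C\sqrt N}$ for large $L$, and Lemma \ref{entropy} gives $m_L\to\pi_a$.

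By translation invariance, $m_L(|z_0|^4)\leq h+2da+o(1)$. The products $\bar z_0z_y$ are therefore uniformly integrable, and their means tend to zero for $y\sim0$. It follows that $m_L(|z_0|^4)\to h$, and
\[
m_L(\Ccal_K)=m_L(|z_0|^4)-m_L\big(|z_0|^4\wedge K^2\big)\ \longrightarrow\ h-\pi_a\big(|z_0|^4\wedge K^2\big)\geq h-2a^2=\delta\ .
\]
\QED

Next we compute the equation of state of the truncated Gibbs measure. Without the hopping term, the expansion below appears in \cite{IP}.

\begin{lemma}\label{eos}
Let $\alpha$ range over a compact subset of $(0,\infty)$, and $bK/\alpha$ over a compact subset of $(0,1/2]$. For small $b$, the measures $\nu_L=\nu_L^{\alpha,b,K}$ converge locally to a measure $\nu$, which is the only measure on $\Omega$ with the same single-site conditional distributions. Its mass and energy densities $\mathsf a$ and $\mathsf h$ are continuous in $(\alpha,b)$ for fixed $K$, and uniformly in the parameters
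\be\label{eos1}
\mathsf a=\frac1\alpha+O(b)\ ,\qquad\mathsf h-2\mathsf a^2=b\Big(\frac4{\alpha^4}+\frac{2d}{\alpha^2}\Big)+O(b^2)\ ,
\ee
\be\label{eos2}
\nu(\bar z_xz_y)=\frac b{\alpha^2}+O(b^2)\quad\mbox{for }x\sim y\ .
\ee
For fixed parameters, $\nu_L\big((A-\mathsf aN)^2+(H-\mathsf hN)^2\big)=O(N)$.
\end{lemma}

\noindent\textbf{Proof.}
Given the other sites, $z_0$ has a density on the disc $|z|^2\leq K$ which is proportional to
\be\label{kernel}
\exp\big(-\alpha|z|^2+b\,G_\xi(z)\big)\ ,\qquad G_\xi(z)=|z|^4+2\Re(\bar z\xi)\ ,\qquad\xi=\sum_{y\sim0}z_y\ .
\ee
On this disc $b|z|^4\leq\alpha|z|^2/2$, and $b|\xi|\leq2db\sqrt K=O(\sqrt b)$. So all moments of \eqref{kernel} are bounded uniformly, also when $bG_\xi$ is replaced by $tbG_\xi$ with $t\in[0,1]$.

The derivative of the normalized density with respect to $\xi$ has $L^1$ norm $O(b)$. An arbitrary change of a neighbour therefore changes the law of $z_0$ by $O(\sqrt b)$ in total variation, and Dobrushin's condition holds for small $b$. We use its following consequence, see \cite{Georgii}, Theorems 1.33, 8.7 and 8.20. There is a unique measure $\nu$ with the kernels \eqref{kernel}. The expectation of a bounded local function in a box, with any boundary condition, converges to its expectation under $\nu$ exponentially fast in the distance to the boundary, uniformly in the parameters. This gives the convergence of $\nu_L$ with an error exponentially small in $L$, and continuity in $(\alpha,b)$. By conditioning on the complement of a box, it also gives exponential decay of covariances under $\nu_L$, uniformly in $L$. The last statement of the lemma follows.

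Let $F$ be a polynomial in $z$ and $\bar z$. Taylor's formula in $t$ gives
\[
\nu\big(F(z_0)\,\big|\,z_y,\ y\neq0\big)=\pi_{1/\alpha}(F)+b\,\big[\pi_{1/\alpha}(FG_\xi)-\pi_{1/\alpha}(F)\,\pi_{1/\alpha}(G_\xi)\big]+O\big(b^2(1+|\xi|^2)\big)\ .
\]
Here we removed the cut-off from the Gaussian expectations, at a cost exponentially small in $1/b$. All moments of $\xi$ are bounded, and $\pi_{1/\alpha}(|z|^{2k})=k!\,\alpha^{-k}$. Hence
\be\label{mom}
\nu(|z_0|^2)=\frac1\alpha+\frac{4b}{\alpha^3}+O(b^2)\ ,\qquad\nu(|z_0|^4)=\frac2{\alpha^2}+\frac{20b}{\alpha^4}+O(b^2)\ .
\ee
The choice $F(z)=z$ gives $\nu(z_0\bar z_y)=\frac b\alpha\,\nu(\xi\bar z_y)+O(b^2)$ for $y\neq0$. In particular all correlations between distinct sites are $O(b)$. For $y\sim0$ this implies $\nu(\xi\bar z_y)=1/\alpha+O(b)$, which gives \eqref{eos2}. Together with \eqref{mom} we obtain \eqref{eos1}.\QED

\noindent\textbf{Proof of Proposition \ref{ens}.}
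Let $b_0=\delta/(4a^4+2da^2)$, so that $ab_0K=\vartheta/2$. For a constant $M_0\geq1$ consider the rectangle
\[
|\alpha-1/a|\leq M_0\delta\ ,\qquad|b-b_0|\leq M_0^2\delta^2\ .
\]
For fixed $M_0$ and small $\delta$, Lemma \ref{eos} applies on this rectangle and gives
\[
\mathsf a-a=-a^2\Big(\alpha-\frac1a\Big)+O(\delta)\ ,\qquad
\mathsf h-2\mathsf a^2-\delta=(4a^4+2da^2)(b-b_0)+O(M_0\delta^2)\ ,
\]
with constants that do not depend on $M_0$. If $M_0$ is large, the first function has opposite signs on the two sides where $\alpha$ is extremal, and the second has opposite signs on the other two sides. By the Poincar\'e--Miranda theorem they have a common zero. There $\mathsf a=a$ and $\mathsf h=h$, and \eqref{param} holds. The formula for the correlation follows from \eqref{eos2}.

For these parameters, Chebyshev's inequality and Lemma \ref{eos} give $\nu_L[X_L]\to1$. By Lemma \ref{entropy}, every limit point of $m_L^K$ has the kernels \eqref{kernel}, and so it equals $\nu$.\QED

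It remains to identify the spectrum of the restricted ensemble at low density, as stated after Theorem \ref{general}.

\begin{lemma}\label{rj}
Assume \eqref{ass}, with $\kappa$, $\eps$ and $\theta$ fixed. As $\lambda\to0$, uniformly in $L$ and $x$,
\[
\mu(u_x\bar u_0)=\lambda\,Q^{-1}(x,0)+O(\lambda^2)\ .
\]
\end{lemma}

\noindent\textbf{Proof.}
By \eqref{expmom} we have $\mu(|u_y|^4)=O(\lambda^2)$. Let $\chi$ be a product of smooth cut-offs in the variables $\rho_{x'}^2$ with $x\in B_{x'}$. We choose it equal to one if all these $\rho_{x'}$ are at most $\theta_1$, and equal to zero if one of them is at least $\theta_2$. Integration by parts in $\bar u_x$ then produces no boundary term, and gives
\[
\mu\Big(\chi\,\bar u_0\big((Qu)_x-2|u_x|^2u_x\big)\Big)=\lambda\,\delta_{x,0}\,\mu(\chi)+\lambda\,\mu\Big(\bar u_0\frac{\partial\chi}{\partial\bar u_x}\Big)\ .
\]
By Proposition \ref{static}, replacing $\chi$ by one causes an error $O(p)$. So the function $x\mapsto\mu(u_x\bar u_0)$ is mapped by $Q$ to $\lambda\delta_{x,0}+O(\lambda^2)$. The norm of $Q^{-1}$ on $\ell^\infty$ is at most $(1-2d\kappa)^{-1}$, which proves the lemma.\QED

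\end{document}
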